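# Exact Effective Nonperturbative Models for Fiducial Drell-Yan Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Billis, Michel and Tackmann condensed the flavor and $x$ dependence of nonperturbative transverse-momentum-dependent (TMD) physics in resonant Drell-Yan production into one effective function, up to corrections from the boson width and the lepton cuts. We remove both corrections and the restriction to a resonance. Within leading-power factorization with exact lepton kinematics, we prove that one function of $b_T$ reproduces the fiducial $q_T$ spectrum exactly on any finite range, for any mass window and any cuts with nonvanishing acceptance. We construct this function and bound its distance from a plain weighted average. For symmetric cuts, two plain averages already reach the accuracy of the factorization theorem. The second one controls a nonperturbative term in the cumulative cross section that does not fall with the upper cutoff. For $W$ production we show that the earlier rapidity-dependent model is incomplete at leading power, complete it, and derive in closed form the apparent $W$ mass shift caused by the omitted terms.

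## 1 Introduction

Measurements of the $Z$ boson transverse momentum at the LHC have reached sub-percent precision [1]. Together with the corresponding $W$ spectra, they feed into determinations of the $W$ mass [2], the strong coupling [3], and the parton distribution functions (PDFs) [4]. On the theory side, resummation has advanced to approximate N$^4$LL accuracy [5, 6]. At this level nonperturbative effects matter. They are described by TMD PDFs, whose dependence on flavor and momentum fraction is the subject of global fits [7].

An analysis of one process needs far less than a global fit provides. Ref. [8] introduced a flavor-averaged coefficient for the leading power correction. Billis, Michel and Tackmann [6] extended it to a complete effective function, which entered the measurement of ref. [2]. Their derivation evaluates the average at the pole mass and with the Born acceptance. It therefore applies only to resonant production and leaves relative errors

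$$
\mathcal O\Big(\frac{\Lambda^2}{q_T^2}\frac{\Gamma_V}{m_V}\Big)\qquad\text{and}\qquad \mathcal O\Big(\frac{\Lambda^2}{q_TQ}\Big), \tag{1.1}
$$

where $\Lambda\equiv\Lambda_{\rm QCD}$. Both are parametrically larger than the $\mathcal O(\Lambda^2/Q^2)$ corrections to factorization. To our knowledge this is still the most general result of its kind.

In this paper we eliminate both errors and obtain explicit bounds in place of power counting. We also amend two statements of ref. [6]: that the two leading helicity cross sections of the $W$ share one effective function, and that nonperturbative effects in the cumulative fiducial cross section fall as $1/(q_T^{\max})^2$.

The second point builds on the known linear $q_T$ dependence of fiducial acceptances [9–11]. Effects of flavor-dependent transverse momentum on the $W$ mass have been studied numerically in refs. [12]. Our results are analytic. We do not raise the perturbative order of ref. [6], and we report no new numerical predictions.

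Section 2 reviews the factorization formula and the existing models. Section 3 develops the exact models and their error bounds. Sections 4 and 5 apply them to the cumulative $p_T^Z$ cross section and to $W$ production. We conclude in section 6.

## 2 Factorization and existing effective models

### 2.1 Review of factorization

We consider $pp$ collisions producing a lepton pair of mass $Q$, rapidity $Y$ and transverse momentum $q\equiv q_T$. We abbreviate $b\equiv b_T$ and define

$$
\mathcal H[f](q)=\int_0^\infty\! db\,b\,J_0(bq)f(b),\qquad \|f\|^2=\int_0^\infty\! db\,b\,|f(b)|^2 . \tag{2.1}
$$

The Hankel transform $\mathcal H$ is its own inverse and preserves this norm.

Let $(\theta,\varphi)$ be the Collins-Soper angles of the charged lepton, which is the $\ell^-$ for $Z/\gamma^*$. Leading-power factorization [13] with exact lepton kinematics [10] reads

$$
\frac{d\sigma}{dQ\,dY\,d^2q\,d\Omega}=\frac{3}{16\pi}\sum_{h=\pm}(1+h\cos\theta)^2\,\frac{\mathcal H[\tilde\sigma_h](q)}{2\pi}, \tag{2.2}
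$$

$$
\tilde\sigma_h(Q,Y,b)=\sum_{j,k}w_{h,jk}(Q,Y,b)\,f_j^{\rm np}(x_1,b)\,f_k^{\rm np}(x_2,b). \tag{2.3}
$$

Here $x_{1,2}=Qe^{\pm Y}/E_{\rm cm}$, and $f_j^{\rm np}=1+\mathcal O(\Lambda^2b^2)$ is the nonperturbative boundary condition of the TMD PDF. The weights $w_{h,jk}$ contain everything else: couplings, propagators, hard function, perturbative TMD PDFs, and the full Collins-Soper (CS) evolution. We assume $w_h\equiv\sum_{jk}w_{h,jk}>0$.

The usual helicity cross sections, which multiply $1+\cos^2\theta$ and $\cos\theta$, are

$$
\tilde\sigma_{-1}=\tilde\sigma_++\tilde\sigma_-,\qquad \tilde\sigma_4=2(\tilde\sigma_+-\tilde\sigma_-). \tag{2.4}
$$

For fiducial $q_T$ spectra, eq. (2.2) has relative corrections of $\mathcal O(q^2/Q^2,\Lambda^2/Q^2)$. There is also a double Boer-Mulders term, which we drop as in ref. [6]. **Throughout, "exact" means exactly equal to eq. (2.2).** Unless stated otherwise, the scales in $w$ do not depend on $q$.

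We collect the remaining variables in $z=(Q,Y,h)$, which ranges over a bounded region fixed by the mass window. A set of cuts $\hat\Theta$ defines the acceptance

$$
A(q,z)=\frac{3}{16\pi}\int\! d\Omega\,(1+h\cos\theta)^2\,\hat\Theta\ \in[0,1]. \tag{2.5}
$$

The fiducial spectrum is then

$$
S(q)\equiv\frac1q\frac{d\sigma}{dq}=\int\! dz\,A(q,z)\,\mathcal H[\tilde\sigma(\cdot,z)](q), \tag{2.6}
$$

where $\int dz$ includes the sum over $h$.

### 2.2 Flavor-averaged models

Ref. [6] replaces the product $f_j^{\rm np}f_k^{\rm np}$ by a weighted average at $Q=m_V$.

For multi-differential spectra, the average runs over flavors separately in $\tilde\sigma_{-1}$ and $\tilde\sigma_4$. This gives two functions $F_{-1}(Y,b)$ and $F_4(Y,b)$, both even in $Y$. For $W^\pm$ they are stated to coincide because of the $V-A$ coupling.

For fiducial spectra, the average also runs over $Y$, with the Born acceptance $A_0(z)=A(0,z)$ as the weight. This gives one function of $b$.

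## 3 Effective models with exact kinematics

### 3.1 Rapidity-dependent models

We average in the basis $h=\pm$ and define $F_h=\tilde\sigma_h/w_h$. Exchanging the two protons sends $(Y,h)\to(-Y,-h)$, so

$$
F_h(Q,Y,b)=F(Q,y,b),\qquad y=hY. \tag{3.1}
$$

One function of the *signed* rapidity $y$ therefore describes every leptonic measurement based on eq. (2.2). For helicity cross sections integrated over an arbitrary mass window without lepton cuts, the reduction

$$
F(y,b)=\frac{\int dQ\,w_+(Q,y,b)\,F(Q,y,b)}{\int dQ\,w_+(Q,y,b)} \tag{3.2}
$$

is exact as well. Since $w_+$ contains the CS evolution, this average refers to a given CS kernel.

The function $F$ need not be even in $y$. For the $W^-$, the $V-A$ coupling implies that $h=+$ selects the channels in which the quark comes from proton 1. Fix $Q$, set $f^{\rm np}=1$ for all antiquarks, and give all quarks a common function $f^{\rm np}(x,b)$. Then

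$$
F(Q,y,b)=f^{\rm np}(Qe^y/E_{\rm cm},b), \tag{3.3}
$$

which is an arbitrary function of $y$. The same holds for the $W^+$ with quarks and antiquarks interchanged.

The cross section also determines $F$, because $\mathcal H$ is invertible and the functions $(1\pm\cos\theta)^2$ are linearly independent. For $W$ production, a general function of $y$ is thus both necessary and sufficient.

By eq. (2.4), the functions of ref. [6] are

$$
F_{-1}=\frac{w_+F_++w_-F_-}{w_++w_-},\qquad F_4=\frac{w_+F_+-w_-F_-}{w_+-w_-},
$$

and hence

$$
F_4-F_{-1}=\frac{2w_+w_-}{w_+^2-w_-^2}\,(F_+-F_-). \tag{3.4}
$$

They coincide only if $F$ is even in $y$. The $V-A$ coupling fixes the magnitude of each channel's contribution to $\tilde\sigma_4$ relative to $\tilde\sigma_{-1}$, but the sign depends on which proton supplies the quark.

Using $F_{-1}$ for both helicity cross sections misses

$$
\delta\tilde\sigma_4=4D,\qquad D=\frac{w_+w_-}{w_++w_-}\,(F_+-F_-). \tag{3.5}
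$$

This is an $\mathcal O(\Lambda^2/q^2)$ effect on the forward-backward asymmetry, with neither of the extra suppression factors in eq. (1.1). It can arise even for $x$-independent $f_j^{\rm np}$, since the flavor channels enter $w_+$ and $w_-$ in different proportions.

### 3.2 An exact model for fiducial $q_T$ spectra

Write $\tilde\sigma=w(b,z)F(b,z)$. Choose a bounded reference acceptance $A_*(z)\ge0$, for example $A_0$, and define

$$
N(b)=\int\! dz\,A_*w,\qquad \bar F(b)=\frac1N\int\! dz\,A_*wF,\qquad M(q,b)=\frac1N\int\! dz\,A(q,z)\,w. \tag{3.6}
$$

Replacing $F$ by the average $\bar F$ in eq. (2.6) makes the error

$$
E(q)=\int\! dz\,A(q,z)\,\mathcal H\big[w(F-\bar F)\big](q). \tag{3.7}
$$

Fix a finite range $q\le q_{\max}$ and a distance $b_1\ge0$. We make two assumptions.

- **(A1)** The function $w(b,z)\sup_{z'}|F(b,z')|$ has finite norm, uniformly in $z$. This makes $E$ square integrable.
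- **(A2)** There are positive constants $c,C,\epsilon$ and a function $M_\infty(q)$ with $c\le M_\infty\le C$, such that $|M(q,b)-M_\infty(q)|\le Ce^{-\epsilon b}$ for $q\le q_{\max}$ and $b\ge b_1$.

Assumption (A2) says that the acceptance does not vanish and that the shape of $w$ in $z$ freezes at large $b$. The freezing is a matter of convention, since the split between $w$ and $F$ at large $b$ is arbitrary. It holds, for example, if the perturbative factor is evaluated at $b_*=b_{\max}(1-e^{-b^4/b_{\max}^4})^{1/4}$, as in ref. [14], and combined with the $\tanh$ model for the CS kernel of ref. [6]. The default Landau-pole prescription of ref. [6] does not freeze in this way. It can be converted by absorbing the ratio of the two baselines into $F$.

**Result.** *Under (A1) and (A2) there is a function $F^{\rm eff}(b)$, equal to $\bar F(b)$ for $b<b_1$, such that*

$$
S(q)=\int\! dz\,A(q,z)\,\mathcal H\big[w(\cdot,z)F^{\rm eff}\big](q)\qquad\text{for almost all } q\le q_{\max}. \tag{3.8}
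$$

*Among all such functions, exactly one minimizes $\|N(F^{\rm eff}-\bar F)\|$. It depends linearly on $F$ and is given by eq. (3.12).*

To prove this, set $F^{\rm eff}=\bar F+G/N$ with $G$ square integrable and supported on $b\ge b_1$. Then eq. (3.8) becomes

$$
TG=E,\qquad (TG)(q)=\int_{b_1}^\infty\! db\,b\,J_0(bq)\,M(q,b)\,G(b),\qquad q\le q_{\max}. \tag{3.9}
$$

We show that $T$ is onto, using a compactness argument of the kind familiar from uncertainty principles [15].

Let $u$ be supported on $[0,q_{\max}]$, and extend $T^\dagger u$ by zero to $b<b_1$. Then

$$
T^\dagger u=\mathcal H[M_\infty u]-Bu, \tag{3.10}
$$

where $B$ has the kernel $J_0(bq)M_\infty(q)$ for $b<b_1$, and $J_0(bq)[M_\infty(q)-M(q,b)]$ for $b\ge b_1$. By (A2), this kernel is bounded by a constant times $e^{-\epsilon b}$. Hence $B$ is a Hilbert-Schmidt operator, $T$ is bounded, and $Bu$ decays exponentially.

*Step 1: $T^\dagger$ is injective.* If $T^\dagger u=0$, then $M_\infty u=\mathcal H[Bu]$. Since $|J_0(bq)|\le e^{b|{\rm Im}\,q|}$, the right-hand side is analytic in the strip $|{\rm Im}\,q|<\epsilon$. It vanishes for real $q>q_{\max}$, so it vanishes identically. Since $M_\infty\ge c$, we get $u=0$.

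*Step 2: $T^\dagger$ is bounded below.* Suppose that $\|u_n\|=1$ and $T^\dagger u_n\to0$. Because $B$ is compact, $Bu_n$ converges along a subsequence. By eq. (3.10), so does $\mathcal H[M_\infty u_n]$, and hence so does $u_n$. The limit has unit norm and is annihilated by $T^\dagger$, which contradicts step 1. There is therefore a $\tau>0$ with

$$
\|T^\dagger u\|\ge\tau\|u\|. \tag{3.11}
$$

*Step 3: construction.* Eq. (3.11) gives $TT^\dagger\ge\tau^2$, so $TT^\dagger$ is invertible. With $t=\|T\|^{-2}$,

$$
G=T^\dagger(TT^\dagger)^{-1}E=t\,T^\dagger\sum_{n=0}^\infty\big(1-t\,TT^\dagger\big)^nE \tag{3.12}
$$

solves eq. (3.9) and satisfies $\|G\|\le\|E\|/\tau$. The series converges geometrically, with ratio at most $1-t\tau^2$. Any other solution differs from $G$ by an element of $\ker T$. Since $G$ lies in the range of $T^\dagger$, it is orthogonal to $\ker T$ and is the unique solution of least norm. This completes the proof.

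No expansion in $\Gamma_V/m_V$, $q/Q$ or $\Lambda b$ was used. Rapidity bins and lepton pseudorapidity bins can be included in $\hat\Theta$, with one function per bin. The proof needs only (A2) and the square integrability of $E$, so it also covers $q$-dependent profile scales whenever these two properties hold.

### 3.3 Error bounds

Existence alone does not show that $F^{\rm eff}$ is close to an average of TMD PDFs. We now bound the distance explicitly, without using (A2).

Take $A_*>0$ wherever $A$ is nonzero, and pick a reference distance $\bar b$. Let $\langle\cdots\rangle$ denote the average over $z$ with probability measure $d\nu=A_*w(\bar b,z)\,dz/N(\bar b)$. Assume $\bar A(q)\equiv M(q,\bar b)>0$ and define

$$
\alpha(q,z)=\frac{A(q,z)}{\bar A(q)A_*(z)},\qquad \beta(b,z)=\frac{w(b,z)}{w(\bar b,z)}\frac{N(\bar b)}{N(b)}. \tag{3.13}
$$

Then $\langle\alpha\rangle=\langle\beta\rangle=1$, $\bar F=\langle\beta F\rangle$, and $Aw\,dz=\bar AN\alpha\beta\,d\nu$. We introduce

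$$
\chi_q^2=\sup_{q\le q_{\max}}\langle(\alpha-1)^2\rangle,\qquad \chi_b^2=\sup_{b\ge b_1}\langle(\beta-1)^2\rangle,\qquad \delta F(b)^2=\langle\beta^2(F-\bar F)^2\rangle. \tag{3.14}
$$

The first two measure how much the distribution in $z$ changes with $q$ and with $b$. The third measures the spread of the nonperturbative physics over $z$.

For any $v(b,z)$, the Cauchy-Schwarz inequality in $z$ gives $|\langle(\alpha-1)\mathcal H[v]\rangle|^2\le\chi_q^2\langle|\mathcal H[v]|^2\rangle$ at each $q\le q_{\max}$. Integrating over this range and using that $\mathcal H$ preserves the norm, we find

$$
\big\|\langle(\alpha-1)\,\mathcal H[v]\rangle\big\|\le\chi_q\,\langle\|v\|^2\rangle^{1/2}. \tag{3.15}
$$

This is the elementary factorization bound for Schur multipliers [16].

We apply it twice. First, $\langle\beta(F-\bar F)\rangle=0$ turns eq. (3.7) into $E/\bar A=\langle(\alpha-1)\mathcal H[N\beta(F-\bar F)]\rangle$. The error of the plain average therefore obeys

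$$
\|E/\bar A\|\le\chi_q\,\|N\,\delta F\|. \tag{3.16}
$$

Second, $\langle\alpha\beta\rangle=1+\langle(\alpha-1)(\beta-1)\rangle$ gives

$$
TG/\bar A=\mathcal H[G]+KG,\qquad KG=\big\langle(\alpha-1)\mathcal H[(\beta-1)G]\big\rangle,\qquad \|K\|\le\chi_q\chi_b. \tag{3.17}
$$

For $u$ supported on $[0,q_{\max}]$, the bound $|J_0|\le1$ implies $|\mathcal H[u]|^2\le q_{\max}^2\|u\|^2/2$. The region $b<b_1$ thus carries at most a fraction $b_1^2q_{\max}^2/4$ of $\|\mathcal H[u]\|^2$. For $b_1q_{\max}<2$, the adjoint of $T/\bar A$ is therefore bounded below by

$$
\tau_0=\sqrt{1-b_1^2q_{\max}^2/4}-\chi_q\chi_b .
$$

Whenever $\tau_0>0$, step 3 applies to $T/\bar A$ and yields

$$
\big\|N(F^{\rm eff}-\bar F)\big\|\le\frac{\chi_q}{\tau_0}\,\|N\,\delta F\|. \tag{3.18}
$$

In particular, if the acceptance factorizes as $A=\bar A(q)A_*(z)$, then $\chi_q=0$. The plain average is then exact for any mass window.

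The condition $\tau_0>0$ can be checked without knowing the details of the cuts. Take $A_*=1$ and $b_1=0$.

- Since $A^2\le A$, we have $\chi_q^2\le1/\bar A_{\min}-1$, where $\bar A_{\min}$ is the infimum of $\bar A$ on the range.
- Suppose that $w(b,z)/w(\bar b,z)$ varies over $z$ by at most a factor $R$ at each $b$. Then $\beta$ lies in some interval $[\beta_0,R\beta_0]$ and has unit mean. Its variance is at most $(R\beta_0-1)(1-\beta_0)\le(R-1)^2/(4R)$.

Combining the two, $\tau_0>0$ is guaranteed if

$$
\bar A_{\min}>\Big(\frac{R-1}{R+1}\Big)^2. \tag{3.19}
$$

For $R=2$, any cuts that keep more than $1/9$ of the events at each $q$ qualify.

### 3.4 A model with two averages for symmetric cuts

Eq. (3.12) mixes different values of $b$. For fits it is useful to have a model made only of averages at fixed $b$.

Consider $Z/\gamma^*$ production with $p_T^\ell>p_c$ and $|\eta_\ell|<\eta_c$ for both leptons. Define

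$$
s_c=2p_c/Q,\qquad c_c=\sqrt{1-s_c^2},\qquad Y_c=\eta_c-\operatorname{artanh}c_c .
$$

We assume $s_c<1$ and $Y_c>0$ throughout the mass window, as is the case for the cuts of refs. [1]. The lepton momenta satisfy

$$
p_{T\,1,2}=\tfrac12\big(Q\sin\theta\pm q\cos\varphi\big)+\mathcal O(q^2/Q),\qquad \sinh(\eta_{1,2}-Y)=\pm\frac{Q\cos\theta}{2p_{T\,1,2}}. \tag{3.20}
$$

The cuts are symmetric under exchange of the leptons, so the term linear in $\cos\theta$ drops out of eq. (2.5). There are three rapidity regions.

- For $|Y|<Y_c$, the cut on the softer lepton is active. It requires $|\cos\theta|<c_c-(s_c/c_c)(q/Q)|\cos\varphi|$.
- For $|Y|>Y_c$, the pseudorapidity cut on the more forward lepton is active. Its linear term is proportional to $\cos\varphi$ and averages to zero.
- The two cuts compete only in a strip of width $\mathcal O(q/Q)$ around $|Y|=Y_c$. There the acceptance differs from $A_0$ by $\mathcal O(q/Q)$.

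Since $|\cos\varphi|$ averages to $2/\pi$, we recover the known linear behavior [9–11] in the form

$$
A=A_0-qA_1+\rho,\qquad A_1(z)=\frac{3}{2\pi Q}\,\frac{s_c(1+c_c^2)}{c_c}\,\Theta(Y_c-|Y|), \tag{3.21}
$$

with $\int dY|\rho|=\mathcal O(q^2/Q^2)$.

For $n=0,1$ define

$$
N_n(b)=\int\! dz\,A_nw,\qquad \bar F_n(b)=\frac1{N_n}\int\! dz\,A_nwF. \tag{3.22}
$$

Inserting eq. (3.21) into eq. (3.7) with $A_*=A_0$ gives the identity

$$
S=\int\! dz\,A\,\mathcal H[w\bar F_0]\;-\;q\,\mathcal H\big[N_1(\bar F_1-\bar F_0)\big]\;+\;\int\! dz\,\rho\,\mathcal H\big[w(F-\bar F_0)\big]. \tag{3.23}
$$

The last term has relative size $(q^2/Q^2)(\Lambda^2/q^2)=\Lambda^2/Q^2$, up to logarithms. The first two terms therefore remove both errors in eq. (1.1) and reach the accuracy of the factorization theorem. Both $\bar F_n$ are averages with nonnegative weights, so both have the form $1+\mathcal O(\Lambda^2b^2)$.

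The two functions are independent. Writing $Q=2p_c\cosh(\eta_c-Y_c)$ shows that $Qe^{Y_c}<2p_ce^{\eta_c}$. Hence $\bar F_1$ only probes $x<2p_ce^{\eta_c}/E_{\rm cm}$, whereas $\bar F_0$ extends to $x=Qe^{\eta_c}/E_{\rm cm}$. Changing the TMD PDFs between these values changes $\bar F_0$ and leaves $\bar F_1$ fixed. No single average can therefore reproduce both the constant and the linear term of the acceptance.

**Discussion.** One effective function is always enough, but in general it is not an average at fixed $b$. The surjectivity of $T$ means that the one-function model is complete, and eq. (3.18) says how far it departs from an average. We only control this departure explicitly for $b_1\lesssim1/q_{\max}$. When the short-distance interpretation of the fit parameters matters, eq. (3.23) is the better choice.

## 4 Results for cumulative fiducial $p_T^Z$ cross sections

Ref. [6] proposes the cumulative cross section $\Sigma(q_{\max})=\int_0^{q_{\max}}dq\,q\,S(q)$ as an input to PDF fits. It attributes the smallness of its nonperturbative corrections to a $1/q_{\max}^2$ falloff. For symmetric cuts this falloff does not continue.

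Let $\Delta\tilde\sigma(b,z)$ be the difference between two nonperturbative models, which may also differ in the CS kernel. It vanishes as $b^2$ at small $b$, up to logarithms. As in refs. [6, 8], we take $\mathcal H[\Delta\tilde\sigma]$ to be bounded and to fall as $\Lambda^2/q^4$, again up to logarithms. Define $g_n(b)=\int dz\,A_n\Delta\tilde\sigma$, so that $g_n(0)=0$.

The three terms of eq. (3.21) contribute as follows.

**Constant term.** Since $\int_0^\infty dq\,q\,\mathcal H[g_0]=g_0(0)=0$, it gives $-\int_{q_{\max}}^\infty dq\,q\,\mathcal H[g_0]$. This has relative order $\Lambda^2/q_{\max}^2$.

**Linear term.** We use $q=\int_0^\infty db\,[1-J_0(bq)]/b^2$. The integrand is nonnegative and $q^2\mathcal H[g_1]$ is absolutely integrable, so we may exchange the integrals:

$$
-\int_0^\infty\! dq\,q^2\,\mathcal H[g_1]=-\int_0^\infty\!\frac{db}{b^2}\,\big[g_1(0)-g_1(b)\big]=\int_0^\infty\!\frac{db}{b^2}\,g_1(b). \tag{4.1}
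$$

Truncating the $q$ integral at $q_{\max}$ changes this by a relative $\mathcal O[\Lambda^2/(Qq_{\max})]$.

**Remainder.** The term $\rho$ contributes a relative $\mathcal O(\Lambda^2/Q^2)$.

Altogether, up to logarithms in the error term,

$$
\Delta\Sigma(q_{\max})=\int_0^\infty\!\frac{db}{b^2}\int\! dz\,A_1(z)\,\Delta\tilde\sigma(b,z)\;+\;\Sigma\times\mathcal O\Big(\frac{\Lambda^2}{q_{\max}^2}\Big). \tag{4.2}
$$

The first term is independent of $q_{\max}$. It is strictly negative for any variation that suppresses $\tilde\sigma$, such as a larger Gaussian width. At fixed CS kernel it equals $\int db\,N_1\Delta\bar F_1/b^2$. It is thus controlled by the second function in eq. (3.22), which the model of ref. [6] identifies with the first.

To see its size, let $\Delta\tilde\sigma=-\frac14\Delta\kappa\,b^2\tilde\sigma$, where $\Delta\kappa$ is a change in the mean squared intrinsic transverse momentum of the boson. Using $\int db\,\tilde\sigma=\int dq\,\mathcal H[\tilde\sigma]$, the constant becomes

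$$
-\frac{\Delta\kappa}{4}\int\! dz\,A_1(z)\,\frac{d\sigma}{dz}\,\Big\langle\frac1{q}\Big\rangle_z , \tag{4.3}
$$

where the mean is taken over the spectrum at fixed $z$. Its relative size is $\Lambda^2/(Qq_0)$, where $1/q_0=\langle1/q\rangle$ is set by the Sudakov peak.

Parametrically, this term dominates for $q_{\max}\gtrsim\sqrt{Qq_0}$. For $q_0$ of a few GeV, that is about where the range $q_{\max}=20$–$30$ GeV proposed for PDF fits begins.

The numerical variations in ref. [6] use exact kinematics and so contain this term for $\bar F_1=\bar F_0$. Their permille-level estimate is not in conflict with eq. (4.2). The new conclusion is that raising $q_{\max}$ cannot remove the effect.

It can be removed in the measurement. Suppose each event is weighted by $A_0(z)/A(q,z)$, a form of the defiducialization of refs. [11, 17], on a range where $A$ does not vanish. The acceptance then becomes $A_0(z)$ and $\chi_q=0$. By eq. (3.16), $\bar F_0$ is exact for this observable, and the constant term in eq. (4.2) is absent.

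## 5 Results for the lepton spectrum in $W$ production

We now compute the error that the model of ref. [6], with $F_{-1}(m,Y,b)$ used for both helicity cross sections, makes near the Jacobian peak. Here $m=m_W$ and $\Gamma=\Gamma_W$, and no cut is placed on the neutrino.

Let $(p_T,\eta)$ describe the charged lepton, and let $q_x$ be the component of $\vec q$ along its transverse momentum. With $Q_T=\sqrt{Q^2+q^2}$, the neutrino is massless when

$$
s\equiv2p_TQ_T\cosh(\eta-Y)-2p_Tq_x-Q^2=0 .
$$

The two-body phase space is $d\Omega=4\,\delta(s)\,d^3p/E$. Writing $\sigma_i=\mathcal H[\tilde\sigma_i]/(2\pi)$, eq. (2.2) gives

$$
\frac{d\sigma}{dp_T\,d\eta}=\frac32\,p_T\int\! dQ\,dY\,d^2q\;\delta(s)\big[(1+\cos^2\theta)\,\sigma_{-1}+\cos\theta\,\sigma_4\big]. \tag{5.1}
$$

By eq. (3.20), whose second relation is exact, $\partial_\eta s=QQ_T\cos\theta$. Therefore

$$
\cos\theta\;\delta(s)=-\frac{\partial_\eta\Theta(-s)}{QQ_T}, \tag{5.2}
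$$

and the contribution of $\sigma_4$ is exactly a total derivative in $\eta$.

Near the peak, we count $q$, $\Gamma$, $Q-m$ and $\xi\equiv2p_T-m$ as of order $\lambda m$ with $\lambda\ll1$. With $X=Q+q_x-2p_T$, we have $s\simeq m^2(\eta-Y)^2/2-mX$. The $Y$ integrals are then

$$
\int\! dY\,\delta(s)\simeq\sqrt2\,m^{-3/2}X_+^{-1/2},\qquad \int\! dY\,\Theta(-s)\simeq2\sqrt2\,m^{-1/2}X_+^{1/2},
$$

where $X_+^{a}=X^{a}\Theta(X)$. This gives

$$
\frac{d\sigma}{dp_T\,d\eta}\simeq\frac{3}{2\sqrt{2m}}\int\! dQ\,d^2q\,\Big[X_+^{-1/2}\sigma_{-1}-\frac2m\,X_+^{1/2}\,\partial_Y\sigma_4\Big]_{Y=\eta}. \tag{5.3}
$$

Each term holds up to relative $\mathcal O(\lambda)$, because odd powers of $\eta-Y$ integrate to zero.

Let $\Phi(b,\eta)$ be the Fourier transform of eq. (5.3) with $e^{ib\xi}$, for $b>0$ of order $1/(\lambda m)$. We use

$$
\int_0^\infty\! dX\,X^{-1/2}e^{-ibX}=\frac{\sqrt\pi}{(ib)^{1/2}},\qquad \int_0^\infty\! dX\,X^{1/2}e^{-ibX}=\frac{\sqrt\pi}{2(ib)^{3/2}},
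$$

together with $\int d^2q\,e^{ibq_x}\sigma_i=\tilde\sigma_i(b)$. The result is

$$
\Phi\propto(ib)^{-1/2}\int\! dQ\;e^{ib(Q-m)}\Big[\tilde\sigma_{-1}+\frac{i}{mb}\,\partial_\eta\tilde\sigma_4\Big]. \tag{5.4}
$$

With $w\equiv w_++w_-$, the full result differs from the model by

$$
\delta\tilde\sigma_{-1}\simeq(Q-m)\,w\,\partial_QF_{-1},\qquad \delta\tilde\sigma_4\simeq4D .
$$

Both enter eq. (5.4) at order $\lambda$, so the corrections neglected in eq. (5.3) affect the difference only at order $\lambda^2$.

The normalized Breit-Wigner average of $e^{ib(Q-m)}$ is $e^{-b\Gamma/2}$, and that of $(Q-m)e^{ib(Q-m)}$ is $(i\Gamma/2)e^{-b\Gamma/2}$. Hence

$$
\frac{\delta\Phi}{\Phi}=ib\,\delta m,\qquad \delta m(\eta,b)=\frac{4\,\partial_\eta D}{m\,b^2\,\tilde\sigma_{-1}}+\frac{\Gamma}{2b}\,\partial_Q\ln F_{-1}, \tag{5.5}
$$

evaluated at $Q=m$ and $Y=\eta$, and valid to all orders in $\Lambda b$.

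The error is a pure phase. At leading order, a change of the real model function alters only $|\Phi|$ and cannot absorb it. A change $m\to m+\delta m$ of the boson mass produces precisely this phase.

Expanding $F_\pm=1-\kappa_\pm b^2/4+\dots$, and setting $r=w_+/w$ and $\bar\kappa=r\kappa_++(1-r)\kappa_-$, we obtain

$$
\delta m=-\frac1m\bigg\{\frac1w\,\partial_\eta\Big[w\,r(1-r)\,(\kappa_+-\kappa_-)\Big]+\frac{\Gamma b}{8}\,\frac{\partial\bar\kappa}{\partial\ln Q}\bigg\}. \tag{5.6}
$$

The first term comes from the part of $F$ that is odd in $y$. It depends on $b$ only through the slowly varying weights, so it is almost degenerate with a true mass shift. Two cases show its size.

- **At $\eta=0$,** it equals $-\partial_Y\kappa_+/(2m)$. This is about $6$ MeV in magnitude per GeV$^2$ of slope.
- **In a bin $|\eta|<\eta_c$,** it reduces to a boundary term. If $w(\eta_c)$ does not exceed the mean of $w$ over the bin, then $r(1-r)\le1/4$ bounds it by

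$$
\frac{|\kappa_+-\kappa_-|_{\eta_c}}{4m\eta_c}\approx1.3\ {\rm MeV}\times\frac{|\kappa_+-\kappa_-|_{\eta_c}}{{\rm GeV}^2}\qquad(\eta_c=2.4). \tag{5.7}
$$

Using the signed function of eq. (3.1) removes the first term of eq. (5.6). Keeping its linear dependence on $Q-m$ removes the second.

Eq. (5.6) compares two predictions based on eq. (2.2). Subleading-power helicity cross sections lie outside both and can contribute at the same order in $\lambda$. It is therefore not a complete nonperturbative uncertainty on $m_W$.

## 6 Summary and conclusions

We have turned the effective description of nonperturbative TMD physics of ref. [6] into an exact consequence of leading-power factorization. Under assumptions (A1) and (A2), one function of $b_T$ reproduces the fiducial $q_T$ spectrum on any finite range, on or off resonance. It is given by the convergent series (3.12). Eqs. (3.16) and (3.18) bound the error of the plain average and its distance from the exact function. For symmetric cuts, the two averages in eq. (3.23) reduce the model error from the terms in eq. (1.1) to $\mathcal O(\Lambda^2/Q^2)$.

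Two consequences bear on applications.

- **PDF fits.** The cumulative fiducial $p_T^Z$ cross section contains the nonperturbative term (4.2), which persists as the cutoff grows. An acceptance weight removes it.
- **$W$ production.** The effective function must depend on the signed rapidity. Omitting its odd part is a leading-power error in the forward-backward asymmetry, and it appears at the Jacobian peak as the mass shift (5.6).

Evaluating $\chi_q$, $\chi_b$ and $\kappa_\pm$ for current PDF and TMD sets requires numerical work that we have not done. The changes needed in existing codes are small: one further average for the $Z$, and terms odd in the signed rapidity for the $W$.
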